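\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\PP}[1]{\mathrm{P}_{\mathrm{#1}}}
\newcommand{\dP}{\mathrm{dP}_{\mathrm{II}}}
\allowdisplaybreaks

\title[Quantum integrals in finite characteristic]{On integrals of quantum Painlev\'e equations in finite characteristic}
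\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joshi and Roffelsen found a common integral of motion of the fourth Painlev\'e equation and the difference second Painlev\'e equation in every characteristic $p>0$. We prove that it is the classical limit of an integral of the quantised equations, which we give in closed form for all $p$. We show that, together with functions of the parameters and time, this integral generates all rational integrals, both in the quantum and in the classical case. We compute its characteristic polynomial, and with it the spectrum of the $p$-curvature of the associated Schr\"odinger equation. For $p\geq5$, the same closed formula gives an integral of every quantum Painlev\'e equation and of its B\"acklund translations.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be an integral domain of characteristic $p>0$, fix $h,\delta\in\kk$ and put $R=\kk[\alpha_1,\alpha_2,t]$. Let $\cA$ be the $R$-algebra generated by $f$ and $g$ subject to
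\[
gf-fg=h,
\]
and let $\cF$ be its skew field of fractions. Nagoya's quantum fourth Painlev\'e equation \cite{N04,NY} is the $\kk[\alpha_1,\alpha_2]$-linear derivation of $\cF$ given by
\begin{equation}\label{eq:piv}
\PP{IV}:\quad
\begin{cases}
D_tf=fg+gf-f^2-tf-\alpha_1,\\
D_tg=fg+gf-g^2+tg+\alpha_2,\\
D_tt=\delta.
\end{cases}
\end{equation}
The quantum difference second Painlev\'e equation consists of two automorphisms $T_1,T_2$ of $\cF$. The map $T_j$ adds $\delta$ to $\alpha_j$, fixes the other parameter and $t$, and satisfies
\begin{equation}\label{eq:dp}
\dP:\quad
\begin{cases}
T_1(t+f-g)=g-\alpha_1f^{-1},\\
T_1(g)=-f-(\alpha_1+\alpha_2)(g-\alpha_1f^{-1})^{-1},\\
T_2(t+f-g)=-f-\alpha_2g^{-1},\\
T_2(f)=-g+(\alpha_1+\alpha_2)(f+\alpha_2g^{-1})^{-1}.
\end{cases}
\end{equation}
The classical equations are the case $h=0$, $\delta=1$. The case $\delta=0$ is autonomous.

For the classical equations, Joshi and Roffelsen \cite{JR} constructed a simultaneous polynomial integral $\cI_p$ of degree $3p$, as the trace of a product of $p$ shifted Lax matrices. Joshi, Lasic Latimer and Roffelsen \cite{JLR} then carried the method over to the classical equations $\PP{III}$--$\PP{VI}$. Both papers rely on the cyclic invariance of the trace, which fails when the matrix entries do not commute. Neither determines whether further integrals exist.

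Here we construct an integral $\cQ_p$ for arbitrary $h$ and $\delta$, without a Lax pair, and prove that it specialises to $\cI_p$. We then find all rational integrals of \eqref{eq:piv} and \eqref{eq:dp}. For $h\neq0$ the integral acts on $p$-dimensional representations of $\cA$, and we compute its spectrum on all of them. The answer combines the spectral polynomial of the autonomous quantum system with the classical non-autonomous integral, evaluated at $(f^p,g^p)$.

Several ingredients come from earlier work. Dividing the difference between a $p$th power and a central element by $h^{p-1}$ is the device by which Bezrukavnikov and Kaledin \cite{BK} obtain restricted Poisson structures. Our autonomous spectral polynomial is a $p$-determinant in the sense of Kontsevich \cite{K}. Artin--Schreier twists of quantisation parameters also appear in quantum geometric Langlands theory \cite{Tr,DL}.

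The closest result on spectra is due to Etingof and Varchenko \cite{EV}. They show that the $p$-curvature of a periodic pencil of connections is isospectral to a Frobenius twist of its coefficients, and they apply this, for almost all $p$, to reductions of regular and irregular Knizhnik--Zamolodchikov connections. Our formula concerns representations of dimension $p$ with arbitrary central character, holds for every $p$, and contains the classical integral as an additional term. One step in its proof adapts the construction of eigenvectors of $p$-curvature operators by Tarasov and Varchenko \cite{TV} to hypergeometric solutions of the kind found by Nagoya \cite{N11}.

\subsection{Normalisation and notation}
We write $\theta=fg$ and $\alpha_0=\delta-\alpha_1-\alpha_2$. The Hamiltonian of \eqref{eq:piv}, ordered as in \cite{NY}, is
\begin{equation}\label{eq:H}
H=u-v-t\theta,\qquad u=g(\theta-\alpha_1),\qquad v=(\theta+\alpha_2)f.
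\end{equation}
Let $\tA$ be obtained from $\cA$ by adjoining an element $e$ with $[e,t]=h$ that commutes with the other generators. One may think of $g$ and $e$ as $h\partial_f$ and $h\partial_t$. The Schr\"odinger operator
\[
K=\delta e+H
\]
satisfies $[K,X]=hD_tX$ for $X\in\cA$.

\emph{Degree} means total degree in $f,g$, and leading parts are regarded as commutative polynomials. The \emph{universal case} is $\kk=\Fp[h,\delta]$, with $h,\delta$ indeterminates. In that case we give \emph{weight} one to $f,g,t,e$ and weight two to $h,\delta,\alpha_1,\alpha_2$. We set $\varepsilon=1$ if $p=2$ and $\varepsilon=0$ otherwise, and we write
\[
[x]_j=x(x-h)\cdots(x-(j-1)h),
\]
so that $f^jg^j=[\theta]_j$.

\subsection{Outline}
The results are stated in Section \ref{sec:main}. Section \ref{sec:analysis} constructs the integral and classifies all integrals. Section \ref{sec:spectrum} computes the characteristic polynomial, and Section \ref{sec:others} treats the other Painlev\'e equations. Section \ref{sec:conclusion} concludes, and an appendix verifies some symmetries.

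\section{Main Results}\label{sec:main}

We first work in the universal case. Define ring homomorphisms $\phi:\tA\to\tA$ and $R\to R$, $r\mapsto r^*$, by
\begin{gather*}
\phi(f)=f^p,\quad\phi(g)=g^p,\quad\phi(e)=e^p,\quad
\phi(t)=t^p+\varepsilon h,\quad\phi(\ell)=\ell^p-h^{p-1}\ell,\\
t^*=t^p+\varepsilon\delta,\qquad \ell^*=\ell^p-\delta^{p-1}\ell,
\end{gather*}
where $\ell$ is any $\Fp$-linear combination of $h,\delta,\alpha_1,\alpha_2$. The map $\phi$ is well defined because these values are central and $\phi(h)=0$. Note also that $\delta^*=0$.

\begin{definition}\label{def:Q}
For a prime $p$, set
\begin{equation}\label{eq:Q}
\cQ_p=K^p+\delta^{p-1}\,\frac{\phi(K)-K^p}{h^{p-1}}.
\end{equation}
\end{definition}

By Lemma \ref{lem:div} below, the division is exact and $e$ cancels. Specialisation therefore defines $\cQ_p\in\cA$ for every $\kk$, $h$ and $\delta$. For example,
\[
\cQ_2=H^2+\delta tH+\delta(\delta+h)\theta+\delta(\alpha_1+h)(\alpha_2+h).
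\]

The extended affine Weyl group $\widetilde W=\widetilde W(A_2^{(1)})$ acts on $\cF$, fixing $\kk$ and $t$ \cite{N04,NY}. The action is given by $s_0=\pi^{-1}s_1\pi$ and the following table, whose last column extends the three listed maps to $e$.
\begin{equation}\label{eq:table}
\begin{array}{c|cc|cc|c}
&\alpha_1&\alpha_2&f&g&e\\\hline
s_1&-\alpha_1&\alpha_1+\alpha_2&f&g-\alpha_1f^{-1}&e\\
s_2&\alpha_1+\alpha_2&-\alpha_2&f+\alpha_2g^{-1}&g&e\\
\pi&\alpha_2&\alpha_0&-g&t+f-g&e-g
\end{array}
\end{equation}
The translations are $T_1=s_1s_2\pi^2$ and $T_2=s_2s_1\pi$.

The first result, proved in Sections \ref{sec:sym} and \ref{sec:classical}, quantises the main theorem of \cite{JR}.

\begin{theorem}\label{thm:integral}
For every prime $p$ and all $h,\delta$, the element $\cQ_p\in\cA$ has degree $3p$ and leading part $f^pg^{2p}-f^{2p}g^p$, and
\[
T_1(\cQ_p)=T_2(\cQ_p)=\cQ_p,\qquad D_t\cQ_p=0.
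\]
Moreover, $s_0(\cQ_p)=\cQ_p$ and
\begin{equation}\label{eq:action}
s_1(\cQ_p)=\cQ_p+t^*\alpha_1^*,\qquad
s_2(\cQ_p)=\pi(\cQ_p)=\cQ_p-t^*\alpha_2^*.
\end{equation}
For $h=0$ and $\delta=1$ we have $\cQ_p=\cI_p$.
\end{theorem}

The second result, proved in Section \ref{sec:all}, says that there are no other integrals. It includes the classical case.

\begin{theorem}\label{thm:all}
Suppose that $\delta\neq0$.
\begin{enumerate}
\item The elements of $\cA$ fixed by $T_1$ form the commutative polynomial ring $\kk[\alpha_1^*,\alpha_2,t,\cQ_p]$.
\item If $\kk$ is a field, the elements of $\cF$ fixed by $T_1$ and $T_2$ form the field $\kk(\alpha_1^*,\alpha_2^*,t,\cQ_p)$. The simultaneous integrals of $\PP{IV}$ and $\dP$ in $\cF$ form the field $\kk(\alpha_1^*,\alpha_2^*,t^p,\cQ_p)$.
\end{enumerate}
\end{theorem}

For the third result, define $P_m\in R[x]$ by $P_0=1$, $P_1=x$ and
\begin{equation}\label{eq:rec}
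P_{m+1}=(x+mht)P_m+mh(mh-\alpha_1)(mh+\alpha_2)P_{m-1}.
\end{equation}
Let $P_m^*$ be obtained by applying $*$ to the coefficients of $P_m$. The following theorem is proved in Section \ref{sec:spectrum}.

\begin{theorem}\label{thm:spectrum}
In the universal case, for every prime $p$,
\begin{equation}\label{eq:reciprocity}
P_p^*(\cQ_p)=\phi(\cQ_p).
\end{equation}
After any specialisation of $h,\delta,\alpha_1,\alpha_2,t$ to an algebraically closed field with $h\neq0$, the characteristic polynomial of $\cQ_p$ on every irreducible representation of $\cA$ is $P_p^*(x)-\phi(\cQ_p)$.
\end{theorem}

\begin{remark}
Since $\phi(h)=0$, the central element $\phi(\cQ_p)$ depends only on the classical integral. It is $\cI_p$, made homogeneous by means of $\delta$ and evaluated at $f^p$, $g^p$, $\phi(t)$, $\phi(\alpha_1)$, $\phi(\alpha_2)$, $\phi(\delta)$. By \eqref{eq:QPsi} below, the theorem also determines the characteristic polynomial of the $p$-curvature of $\partial_t+H/(\delta h)$.
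\end{remark}

Formula \eqref{eq:Q} makes sense for any polynomial Hamiltonian. In Section \ref{sec:others} we list Hamiltonians and B\"acklund transformations for the remaining quantum Painlev\'e equations and prove the last result.

\begin{theorem}\label{thm:others}
Let $p\geq5$. For each Hamiltonian $H$ in Section \ref{sec:others}, formula \eqref{eq:Q} defines an integral of $D_t=h^{-1}[K,\cdot\,]$. It is free of $e$, polynomial in $h$ and $\delta$, and equal to $H^p$ up to terms of lower degree. Every listed B\"acklund transformation $w$ satisfies $w(\cQ_p)=\pm\cQ_p$, with the sign given by $w(t)=\pm t$. In particular, $\cQ_p$ is an integral of all discrete Painlev\'e equations given by compositions of these transformations that fix $t$.
\end{theorem}

\section{Construction and classification of integrals}\label{sec:analysis}

\subsection{The closed formula}
In this subsection and the next we work in the universal case. We use two standard identities in characteristic $p$. Jacobson's formula \cite[Ch.~V, \S7]{J} expresses $(X+Y)^p-X^p-Y^p$ as a linear combination of iterated commutators of length $p$ in $X$ and $Y$. For a function $a$ and a coordinate derivation $\partial$, it reduces to
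\begin{equation}\label{eq:rankone}
(h\partial+a)^p=(h\partial)^p+a^p+h^{p-1}\partial^{p-1}(a).
\end{equation}

\begin{lemma}\label{lem:div}
The element $\cQ_p$ lies in $\cA$, is homogeneous of weight $3p$, has the same leading part as $H^p$, and satisfies $D_t\cQ_p=0$.
\end{lemma}

\begin{proof}
Since $[e,\cA]\subseteq\cA$, Jacobson's formula gives $K^p=\delta^pe^p+\Psi$ with $\Psi\in\cA$. Each commutator is divisible by $h$, so $\Psi\equiv H^p$ modulo $h^{p-1}$. Also, $\Psi-H^p$ has smaller degree than $H^p$. The terms in $e^p$ cancel in \eqref{eq:Q}, leaving
\begin{equation}\label{eq:QPsi}
\cQ_p=\Psi+\delta^{p-1}\,\frac{\phi(H)-\Psi}{h^{p-1}}.
\end{equation}

We claim that $X^p\equiv\phi(X)$ modulo $h^{p-1}$ for all $X\in\cA$. Both sides are additive modulo $h^{p-1}$, and the claim is clear on $R$. It therefore suffices to take $X=f^ig^j=f^k[\theta]_j$, where $k=i-j$. In $\cA[f^{-1}]$ we have
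\[
X^p=f^{pk}\prod_{s=0}^{j-1}\prod_{r=0}^{p-1}(\theta-sh+rkh).
\]
If $p\nmid k$, the inner product equals $\theta^p-h^{p-1}\theta=f^pg^p$. If $p\mid k$, it equals $\theta^p-sh^p$, which is congruent to $f^pg^p$. As $\cA\cap h^{p-1}\cA[f^{-1}]=h^{p-1}\cA$, the claim follows. Hence $\cQ_p\in\cA$.

The leading parts of $\phi(H)$ and $\Psi$ cancel, which gives the leading part of $\cQ_p$. The weight is $3p$ because $K$ has weight three and $\phi$ multiplies weights by $p$. Finally, $K$ commutes with $K^p$ and with the central element $\phi(K)$, so $hD_t\cQ_p=0$.
\end{proof}

We will also need the relation
\begin{equation}\label{eq:vacuum}
\cQ_p\in\cA g+(\alpha_2+h)\cA.
\end{equation}
To see it, set $\alpha_2=-h$ and let $\tA$ act on polynomials in $f,t$ with $g=h\partial_f$ and $e=h\partial_t$. Both $K$ and $\phi(K)$ annihilate $1$, and hence so does $\cQ_p$. The right-hand side of \eqref{eq:vacuum} is the annihilator of $1$ in $\cA$.

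\subsection{Action of the symmetry group}\label{sec:sym}
The algebra $\tA$ is free of finite rank over the central subring $Z=\kk[\alpha_1,\alpha_2,t^p,e^p,f^p,g^p]$. Let $\cL$ be its localisation at the prime ideal $hZ$. Since $X^p\equiv\phi(X)$ modulo $h$, every element of $\tA\setminus h\tA$ is invertible in $\cL$. The map $\phi$ and the maps \eqref{eq:table} extend to $\cL$.

\begin{lemma}\label{lem:sym}
The maps $s_1,s_2,\pi$ commute with $\phi$, and
\begin{equation}\label{eq:Haction}
s_1(H)=H+\alpha_1t,\quad s_2(H)=H-\alpha_2t,\quad
\pi(H)=H+\delta g-\alpha_2t.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion can be checked on generators. The only non-trivial cases are
\begin{gather*}
(g-\alpha_1f^{-1})^p=g^p-\phi(\alpha_1)f^{-p},\qquad
(f+\alpha_2g^{-1})^p=f^p+\phi(\alpha_2)g^{-p},\\
(t+f-g)^p=t^p+\varepsilon h+f^p-g^p,
\end{gather*}
and these are instances of \eqref{eq:rankone}.

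Both $s_1$ and $s_2$ fix $u$ and $v$, while $s_1(\theta)=\theta-\alpha_1$ and $s_2(\theta)=\theta+\alpha_2$. This gives the first two formulas in \eqref{eq:Haction}. For the third, put $f_0=t+f-g$, $f_1=-f$ and $f_2=g$. With indices modulo three, $\pi(f_i)=f_{i+1}$ and $[f_i,f_{i+1}]=h$. The formula now follows from
\[
H=f_0f_1f_2+(\alpha_2+h)f_1-\alpha_1f_2,\qquad
f_1f_2f_0=f_0f_1f_2+h(f_1-f_2).\qedhere
\]
\end{proof}

The same formulas confirm the relations of $\widetilde W$ on $\cF$ in characteristic $p$. Indeed, $s_1,s_2$ fix $v$ and act as transpositions on $\{\theta,\theta-\alpha_1,\theta+\alpha_2\}$, so $(s_1s_2)^3=1$. The relations $s_i^2=\pi^3=1$ and $\pi s_i=s_{i+1}\pi$ are immediate.

\begin{proof}[Proof of Theorem \ref{thm:integral}, except for its last sentence]
By Lemma \ref{lem:sym}, each $w\in\{s_1,s_2,\pi\}$ satisfies $w(K)=K+\ell t$, with $\ell=\alpha_1,-\alpha_2,-\alpha_2$ respectively. As $[K,\ell t]=\delta h\ell$ is central,
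\begin{align*}
w(K^p)&=K^p+\ell^pt^p+\varepsilon\delta h\ell,\\
w(\phi(K))&=\phi(K)+(\ell^p-h^{p-1}\ell)(t^p+\varepsilon h).
\end{align*}
Substitution in \eqref{eq:Q} gives $w(\cQ_p)=\cQ_p+\ell^*t^*$, which is \eqref{eq:action}. Using $\alpha_0^*+\alpha_1^*+\alpha_2^*=0$, we deduce
\[
s_1\pi(\cQ_p)=\pi(\cQ_p)=s_2(\cQ_p),\qquad
s_2\pi^2(\cQ_p)=\pi^2(\cQ_p)=s_1(\cQ_p).
\]
Thus $s_0$, $T_2$ and $T_1$ fix $\cQ_p$. Lemma \ref{lem:div} gives the other assertions. The identities \eqref{eq:action} hold in $\cA[f^{-1}]$ or $\cA[g^{-1}]$, so they and their consequences survive every specialisation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}\label{sec:all}
Now let $\kk,h,\delta$ be arbitrary. Consider the $R$-algebras
\[
\cB=\{X\in\cA:s_1X,\,s_2X\in\cA\},\qquad
\cC=\{X\in\cA:s_0X,\,s_1X,\,s_2X\in\cA\}.
\]
The algebra $\cC$ is stable under $\pi$, and $X\in\cC$ if and only if $X,\pi X\in\cB$.

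\begin{lemma}\label{lem:B}
The elements $\theta^kv^j$ and $u^{j+1}\theta^k$, with $j,k\geq0$, form an $R$-basis of $\cB$. In particular, $\cB$ is stable under $s_1$ and $s_2$, and the leading part of an element of $\cB$ of degree $d$ is divisible by $(fg)^{\lceil d/3\rceil}$.
\end{lemma}

\begin{proof}
The algebra $\cA$ is the direct sum of the spaces $R[\theta]f^j$, $j\geq0$, and $g^jR[\theta]$, $j>0$. The reflections respect this grading, so we may treat each summand separately. For $a\in R[\theta]$, the elements $s_1(af^j)$ and $s_2(g^ja)$ always lie in $\cA$. On the other hand,
\[
s_1(g^ja)=f^{-j}[\theta-\alpha_1]_j\,s_1(a),\qquad g^j=f^{-j}[\theta]_j.
\]
No prime factor $\theta-rh$ of $[\theta]_j$ divides $[\theta-\alpha_1]_j$. So $s_1(g^ja)\in\cA$ exactly when $[\theta]_j$ divides $s_1(a)$, that is, when $[\theta-\alpha_1]_j$ divides $a$. Likewise, $s_2(af^j)\in\cA$ exactly when $[\theta+\alpha_2]_j$ divides $a$. Since $u^j=g^j[\theta-\alpha_1]_j$ and $v^j=[\theta+\alpha_2]_jf^j$, we obtain the basis.

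The leading monomials of the basis elements are distinct and have the form $f^{k+2j}g^{k+j}$ or $f^{k+j}g^{k+2j}$. This proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:C}
If $\delta\neq0$, then $\cC=R[\cQ_p]$. If $\delta=0$, then $\cC=R[H]$.
\end{proposition}

\begin{proof}
The inclusions $\supseteq$ follow from \eqref{eq:action} and \eqref{eq:Haction}. On leading parts, $\pi$ cyclically permutes $x_0=f-g$, $x_1=-f$ and $x_2=g$. The leading part of $H$ is $x_0x_1x_2$.

Let $X\in\cC$ have degree $d>0$. Lemma \ref{lem:B}, applied to $X$ and $\pi X$, shows that its leading part is divisible by $(x_0x_1x_2)^{\lceil d/3\rceil}$. Hence $d=3n$ and the leading part is $c(x_0x_1x_2)^n$, with $0\neq c\in R$.

The elements $Y=X-cH^n$ and $Y'=\pi X-\pi(c)H^n$ lie in $\cB$ and have degree below $3n$. Commutators lower the degree by at least two, so \eqref{eq:Haction} gives
\begin{equation}\label{eq:obstruction}
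Y'-\pi Y=n\delta\,\pi(c)\,gH^{n-1}+(\text{terms of degree at most }3n-3).
\end{equation}
In degree $3n-1$, the parts of $Y'$ and $\pi Y$ agree. They are divisible by $(x_1x_2)^n$ and by $(x_2x_0)^n$, so they vanish. In degree $3n-2$, equation \eqref{eq:obstruction} and Lemma \ref{lem:B} give, after division by $x_2^n$,
\[
n\delta\,\pi(c)\,(x_0x_1)^{n-1}\in(x_0^n,x_1^n)\subseteq R[x_0,x_1].
\]
This forces $n\delta=0$.

If $\delta\neq0$, then $p\mid n$, and $X-c\cQ_p^{n/p}$ is an element of $\cC$ of smaller degree. If $\delta=0$, the same is true of $X-cH^n$. Induction on the degree completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The algebra $\cA$ is free of finite rank over $Z_0=R[f^p,g^p]$. In particular, $\cA[f^{-1}]\cap\cA[g^{-1}]=\cA$.

(1) Suppose that $X\in\cA$ and $T_1X=X$. The element $Y=s_1X=s_2\pi^2X$ lies in both localisations, and hence in $\cA$. As $s_1Y=X$ and $s_2Y=\pi^2X$ lie in $\cA$, we have $Y\in\cB$. By Lemma \ref{lem:B}, $X$ and $\pi^2X$ lie in $\cB$. So $\pi^2X\in\cC$, and therefore $X\in\cC=R[\cQ_p]$. The powers of $\cQ_p$ are linearly independent over $R$ and fixed by $T_1$. The coefficients of $X$ thus lie in $R^{T_1}=\kk[\alpha_1^*,\alpha_2,t]$.

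(2) Let $X\in\cF$ be fixed by $T_1$ and $T_2$. These generate a subgroup of finite index in $\widetilde W$, so the orbit of $X$ is finite. Since $Z_0$ is factorial and $\cA$ is free over it, the ideal
\[
\{z\in Z_0:z\,w(X)\in\cA\text{ for all }w\in\widetilde W\}
\]
has a single non-zero generator $d$.

The map $\pi$ preserves $\cA$ and $Z_0$, so $\pi(d)=cd$ with $c\in\kk$ and $c^3=1$. The map $s_1$ preserves $\cA[f^{-1}]$ and $Z_0[f^{-p}]$, so $s_1(d)=c'f^{pk}d$ with $c'\in\kk^\times$ and $k\in\mathbb Z$. From $s_1^2=1$ we get $k=0$ and $c'^2=1$. As $s_1$ and $\pi$ generate $\widetilde W$, the element $d^6$ is invariant.

By (1) and invariance under $T_2$, both $d^6$ and $d^6X$ belong to $\kk[\alpha_1^*,\alpha_2^*,t,\cQ_p]$. This determines the fixed field. On it, $D_t$ acts as $\delta\partial_t$ with the other three generators held constant, which gives the last assertion.
\end{proof}

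\subsection{The classical limit}\label{sec:classical}
Take $\kk=\Fp$, $h=0$ and $\delta=1$. We use the following facts from \cite[Theorems 2.2 and 3.6, \S4.2]{JR}. The polynomial $\cI_p$ is fixed by $T_1$ and $T_2$, has degree $3p$, contains $f^pg^{2p}$ with coefficient one, transforms as in \eqref{eq:action}, and vanishes when $\alpha_2=g=0$. It is the trace of a product of $p$ matrices whose entries have degree at most two in $(\alpha_1,\alpha_2)$.

\begin{proof}[End of the proof of Theorem \ref{thm:integral}]
By Theorem \ref{thm:all}, the difference $c=\cI_p-\cQ_p$ lies in $R$. It is invariant under $\widetilde W$ and, by \eqref{eq:vacuum}, divisible by $\alpha_2$. It is therefore divisible by the $3p$ distinct factors $\alpha_1+j$, $\alpha_2+j$ and $\alpha_1+\alpha_2+j$, with $j\in\Fp$. But the degree in $(\alpha_1,\alpha_2)$ is at most $2p$ for $\cI_p$ and, by the weight, at most $3p/2$ for $\cQ_p$. Hence $c=0$.
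\end{proof}

\begin{remark}
For $p\neq3$ and any $h,\delta$, equation \eqref{eq:action} shows that $\cQ_p+\frac13t^*(\alpha_1^*-\alpha_2^*)$ is invariant under $\widetilde W$. The normalisation for $p=3$ was left open in \cite[Remark 2.4]{JR}. In that case \eqref{eq:action} shows that
\[
\cQ_3+t^3\frac{\alpha_1^*\alpha_2^*}{\alpha_1^*-\alpha_2^*}
\]
is invariant. For $\delta\neq0$, no element $\cQ_3+c$ with $c\in R$ is invariant. Indeed, $c$ would be a polynomial in $\alpha_1^*,\alpha_2^*,t$, and its part $t^3(a\alpha_1^*+b\alpha_2^*)$ would satisfy $2a-b=1$ and $a-2b=1$. These equations are inconsistent modulo three.
\end{remark}

\section{The characteristic polynomial and special solutions}\label{sec:spectrum}

We return to the universal case. We first show that $\phi(\cQ_p)$ is a polynomial in $\cQ_p$. We then identify this polynomial on hyperplanes where the Schr\"odinger equation has hypergeometric solutions. There are enough such hyperplanes to determine it.

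\subsection{The autonomous case}
With $g=h\partial_f$, we have
\begin{equation}\label{eq:tri}
Hf^j=jh(jh-\alpha_1)f^{j-1}-jht\,f^j-\big((j+1)h+\alpha_2\big)f^{j+1}.
\end{equation}
So $P_m$ is the characteristic polynomial of the leading $m\times m$ block of this tridiagonal matrix. For $m\leq p$ it is separable, also after substituting a multiple of $h$ for $\alpha_2$, because its part of highest degree in $(x,t)$ is $\prod_{j<m}(x+jht)$.

\begin{lemma}\label{lem:aut}
We have $P_p(H)=\phi(H)$.
\end{lemma}

\begin{proof}
Neither side involves $\delta$, so we may put $\delta=0$. Then $\phi(H)\in\cC$ by Lemma \ref{lem:sym}. By Proposition \ref{prop:C} and comparison of leading parts, $\phi(H)$ is a monic polynomial of degree $p$ in $H$. On $R[f]/(f^p)$, the element $\phi(H)$ acts as zero and $H$ has the separable characteristic polynomial $P_p$. The monic polynomial is therefore $P_p$.
\end{proof}

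The element $\phi(\cQ_p)$ is fixed by $T_1$ and $T_2$, by Lemma \ref{lem:sym}, and it commutes with $K$. By Theorem \ref{thm:all}(1) and comparison of leading parts,
\begin{equation}\label{eq:N}
\phi(\cQ_p)=N(\cQ_p)
\end{equation}
for a monic polynomial $N$ of degree $p$. Its coefficients lie in $\Fp[h,\delta,\alpha_1^*,\alpha_2^*,t^p]$, and the coefficient of $x^k$ has weight $3p(p-k)$. We must show that $N=P_p^*$.

\subsection{Hypergeometric eigenvectors}

\begin{lemma}\label{lem:bethe}
Let $1\leq m\leq p$. After the substitution $\alpha_2=-mh$, the polynomial $P_m^*$ divides $N$.
\end{lemma}

\begin{proof}
Put $n=m-1$. Then
\[
H=h^2f\partial_f^2+h(h-\alpha_1-tf-f^2)\partial_f+nhf,
\]
and $H$ preserves the polynomials in $f$ of degree at most $n$. Introduce variables $y_1,\dots,y_n$ and set
\[
\omega=\prod_i(f-y_i),\quad\sigma=nt+\sum_iy_i,\quad
S_i=\sum_{j\neq i}\frac{2h}{y_i-y_j}+\frac{h-\alpha_1}{y_i}-t-y_i.
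\]
The partial fraction expansion of $H\omega/\omega$ gives
\begin{equation}\label{eq:stieltjes}
(H+h\sigma)\omega=h\sum_iS_i\,\frac{y_i\,\omega}{f-y_i}.
\end{equation}

\emph{Step 1: zeros of the $S_i$.} This step is the classical Heine--Stieltjes argument. Let $\KK$ be an algebraic closure of $\Fp(h,\alpha_1,\tau)$, and set $t=\tau$. On polynomials of degree at most $n$, the operator $H$ has $m$ simple eigenvalues. The entries next to the diagonal in \eqref{eq:tri} are non-zero on this block. So each eigenpolynomial has degree $n$ and a non-zero constant term. A root of multiplicity $r\geq2$ would force $r(r-1)=0$ in $\KK$, which is impossible since $r<p$.

Let $\eta=(\eta_1,\dots,\eta_n)$ be the roots of an eigenpolynomial. By \eqref{eq:stieltjes}, all $S_i$ vanish at $\eta$, and the eigenvalue is $-h\sigma(\eta)$. The Jacobian matrix of the $S_i$ at $\eta$ is invertible. Indeed, differentiating \eqref{eq:stieltjes} along a vector in its kernel gives $(H+h\sigma)\dot\omega\in\KK\omega$. As the eigenvalue is simple, $\dot\omega\in\KK\omega$. Since $\dot\omega$ has degree below $n$, it vanishes, and so does the vector.

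\emph{Step 2: roots of $P_m^*$.} Extend $*$ by $y_i^*=y_i^p$, and let $\Lambda=\KK[[\delta]]$. The $S_i^*$ and $\sigma^*$ are rational functions of $t^p$ and the $y_j^p$, and $S_i^*\equiv S_i^p$ modulo $\delta$. By Hensel's lemma there are $Y_j\in\Lambda$, with $Y_j\equiv\eta_j^p$ modulo $\delta$, such that all $S_i^*$ vanish at $t^p=\tau^p$, $y_j^p=Y_j$. Let $\lambda\in\Lambda$ be the value of $-h^*\sigma^*$ at this point.

Identity \eqref{eq:stieltjes} with starred parameters shows that $P_m^*(\lambda)=0$. Since $\lambda\equiv(-h\sigma(\eta))^p$ modulo $\delta$, the $m$ eigenpolynomials give $m$ distinct roots. The ring $\Fp[h,\delta,\alpha_1,t^p]$ embeds in $\Lambda$ through $t^p\mapsto\tau^p$, so it remains to prove that $N(\lambda)=0$.

\emph{Step 3: an eigenvector of $\cQ_p$.} Consider the ring
\[
\cO=\Lambda[t,y_1,\dots,y_n]/(t^p-\tau^p,\,y_1^p-Y_1,\dots,y_n^p-Y_n).
\]
It is free over $\Lambda$, and the $y_i$ and $y_i-y_j$, $i\neq j$, are units in it. Let $\tA$ act on $\cO[f]$ with $g=h\partial_f$ and $e=h\partial_t$, all derivations being $\Lambda$-linear. The operators $\nabla_i=\delta\partial_{y_i}-S_i$ and $K+h\sigma$ commute with one another. By \eqref{eq:rankone} and Jacobson's formula,
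\[
\nabla_i^p=-S_i^*=0,\qquad (K+h\sigma)^p=K^p+h^p\sigma^*.
\]
Put $\Omega=\omega/(y_1\cdots y_n)$. The polynomial $\Omega_i=y_i\Omega/(f-y_i)$ does not involve $y_i$. Hence \eqref{eq:stieltjes} gives $(K+h\sigma)\Omega=-h\sum_i\nabla_i\Omega_i$. It follows that
\[
\psi=\nabla_1^{p-1}\cdots\nabla_n^{p-1}\,\Omega
\]
is annihilated by $K+h\sigma$, so that $K^p\psi=-h^p\sigma^*\psi$.

The elements $e^p$, $g^p$ and $\phi(\alpha_2)$ act as zero on $\cO[f]$. Hence so does $\phi(K)$ and, by \eqref{eq:vacuum}, so does $\phi(\cQ_p)$. Equations \eqref{eq:Q} and \eqref{eq:N} now give
\[
\cQ_p\psi=-(h^p-\delta^{p-1}h)\sigma^*\psi=\lambda\psi,\qquad N(\lambda)\psi=0.
\]

Modulo $(\delta,t-\tau)$, the coefficient of $f^n$ in $\psi$ is a unit times $\prod_iS_i^{p-1}$. By Step 1 the $S_i$ are local coordinates at $\eta$, so
\[
\cO/(\delta,t-\tau)=\KK[[S_1,\dots,S_n]]/(S_1^p,\dots,S_n^p).
\]
The product is non-zero in this ring. Thus $\psi\neq0$. As $\cO[f]$ is free over the domain $\Lambda$, we conclude that $N(\lambda)=0$.
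\end{proof}

\subsection{Proof of Theorem \ref{thm:spectrum}}
Put $\Delta=N-P_p^*$. This polynomial has degree less than $p$. Its coefficients are fixed by $T_1,T_2$ and have weight at most $3p^2$.

The maps $\phi$ and $*$ commute on $R$. This is immediate for $t$, and both compositions send a linear form $\ell$ to $\prod_{a,b\in\Fp}(\ell+ah+b\delta)$. Let $(w,\ell)$ be $(s_1,\alpha_1)$ or $(s_2,-\alpha_2)$, and let $w$ act on polynomials in $x$ through their coefficients. Applying $w$ to Lemma \ref{lem:aut} and to \eqref{eq:N} gives
\[
(wP_p)(x+\ell t)=P_p(x)+\phi(\ell t),\qquad
(wN)(x+\ell^*t^*)=N(x)+\phi(\ell^*t^*).
\]
We apply $*$ to the first identity and subtract it from the second, to obtain
\begin{equation}\label{eq:Delta}
(w\Delta)(x+\ell^*t^*)=\Delta(x).
\end{equation}

Fix $1\leq m\leq p$ and work modulo $\alpha_2+mh$. The matrix \eqref{eq:tri} is then block triangular, and
\[
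P_p^*(x)=P_m^*(x)\cdot(s_2P_{p-m}^*)(x-\alpha_2^*t^*).
\]
By Lemma \ref{lem:bethe}, the first factor divides $\Delta$. For $m<p$, the same statement for $p-m$ says that $P_{p-m}^*$ divides $\Delta$ modulo $\alpha_2-mh$. Applying $s_2$ and \eqref{eq:Delta}, we find that the second factor divides $\Delta$ modulo $\alpha_2+mh$. The two factors are coprime over the fraction field, by separability. As $\deg\Delta<p$, it follows that $\Delta\equiv0$ modulo $\alpha_2+mh$.

By invariance under $T_2$, the coefficients of $\Delta$ are divisible by $\alpha_2+ah+b\delta$ for all $a,b\in\Fp$. By \eqref{eq:Delta} with $w=s_1$, they are also divisible by all $\alpha_1+\alpha_2+ah+b\delta$. The product of these $2p^2$ distinct factors has weight $4p^2>3p^2$. Hence $\Delta=0$, which proves \eqref{eq:reciprocity}.

Finally, $\cA[h^{-1}]$ is an Azumaya algebra of degree $p$ over $R[h^{-1},f^p,g^p]$, see e.g.\ \cite{K}. So $\cF$ is a division algebra of prime degree $p$. The element $\cQ_p$ is not central, because at $\delta=0$ it equals $H^p$, which has distinct eigenvalues on $R[f]/(f^p)$. Its minimal polynomial therefore has degree $p$ and equals its reduced characteristic polynomial. By \eqref{eq:reciprocity}, this is $P_p^*(x)-\phi(\cQ_p)$. The reduced characteristic polynomial specialises to the characteristic polynomial on each irreducible representation. \qed

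\section{The other Painlev\'e equations}\label{sec:others}

Let $p\geq5$. In this section $R$ is the polynomial ring over $\Fp(t)$ in $h$, $\delta$ and the parameters of the equation. The letter $\ell$ denotes an $\Fp$-linear form in these variables. We define $\tA$, $\cL$, $\phi$ and $K=\delta e+H$ as before, and write
\[
E=te,\qquad\chi=\theta+\tfrac12h,\qquad\vartheta=\chi+\tfrac12\alpha.
\]

\subsection{Hamiltonians and symmetries}
The equations below are the usual symmetry-preserving quantisations, cf.\ \cite{NY}. We have chosen the scalar terms so that $K$ is preserved exactly, up to sign. Generators not shown in a transformation are fixed.

\smallskip\noindent
$\PP{II}$. Here $H=g^2-(\theta+\alpha)f-tg$, and
\begin{align*}
s&:(f,\alpha)\mapsto(f+\alpha g^{-1},-\alpha),\\
\pi&:(f,g,e,\alpha)\mapsto(-f,\,f^2+t-g,\,e-f,\,\delta-\alpha).
\end{align*}

\noindent
$\PP{III}^{D_7}$. Here $tH=\vartheta^2+tg+f$, and
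\begin{align*}
s&:(g,t,E,\alpha)\mapsto\big(g+(\alpha-\delta)f^{-1}+tf^{-2},\,-t,\,E-tf^{-1},\,2\delta-\alpha\big),\\
\pi&:(f,g,t,E,\alpha)\mapsto\big(tg,\,-f/t,\,-t,\,E+\vartheta-\tfrac14\delta,\,\delta-\alpha\big).
\end{align*}

\noindent
$\PP{III}^{D_6}$. Here $tH=\vartheta(\vartheta+\beta)-\frac14\alpha^2-(\theta+\alpha)f+t(g-\frac12)$. The map $s$ is as for $\PP{II}$, and
\begin{align*}
\rho&:(f,\vartheta,E,\beta)\mapsto(t/f,\,-\vartheta,\,E+\vartheta,\,\delta-\beta),\\
\pi&:(f,g,t,E,\alpha,\beta)\mapsto(-f,\,1-g,\,-t,\,E,\,\beta,\,\alpha).
\end{align*}

\noindent
$\PP{V}$. Here $\delta=\alpha_0+\alpha_1+\alpha_2+\alpha_3$ and
\[
tH=\Big(\chi-\frac{\alpha_1+\alpha_3}2\Big)^2-g(\theta-\alpha_1)+t(\theta+\alpha_2)f-t\Big(\chi-\frac{\alpha_1-2\alpha_2-\alpha_3}4\Big).
\]
The map $s_1$ sends $g$ to $g-\alpha_1f^{-1}$ and acts on the parameters as the simple reflection of type $A_3^{(1)}$. The map $\pi$ sends $\alpha_j$ to $\alpha_{j+1}$, with indices modulo four, and
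\[
\pi:(f,g,E)\mapsto\big(-g/t,\ t(f-1),\ E-\chi+g+\tfrac14(t+2\alpha_1+2\alpha_3-\delta)\big).
\]

\noindent
$\PP{VI}$. Here $\delta=\alpha_0+\alpha_1+2\alpha_2+\alpha_3+\alpha_4$. Put $\kappa=\alpha_0-\delta$ and
\[
a=f(f-1)(f-t),\qquad b=a\Big(\frac{\alpha_4}f+\frac{\alpha_3}{f-1}+\frac{\kappa}{f-t}\Big).
\]
The Hamiltonian is given by
\begin{align*}
t(t-1)H={}&gag-\tfrac12(bg+gb)+\big(\alpha_2(\alpha_1+\alpha_2)+h^2\big)f\\
&+\tfrac t4(\kappa^2+\alpha_1^2-2\alpha_3\alpha_4)-\tfrac14(\kappa+\alpha_4)^2.
\end{align*}
The maps $s_0,\dots,s_4$ act on the parameters as the simple reflections of type $D_4^{(1)}$, and
\begin{gather*}
s_0:(g,e)\mapsto\Big(g-\frac{\alpha_0}{f-t},\ e+\frac{\alpha_0}{f-t}\Big),\qquad
s_2:f\mapsto f+\alpha_2g^{-1},\\
s_3:g\mapsto g-\frac{\alpha_3}{f-1},\qquad s_4:g\mapsto g-\frac{\alpha_4}f.
\end{gather*}

The two remaining equations have no translations. We take $H=\frac12g^2-2f^3-tf$ for $\PP{I}$, and $tH=\chi^2+f+tf^{-1}$ for $\PP{III}^{D_8}$, where $f$ is inverted.

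The next lemma is verified in Appendix \ref{app}.

\begin{lemma}\label{lem:K}
Each listed transformation $w$ satisfies $w(K)=\pm K$, with the sign given by $w(t)=\pm t$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:others}}
Apart from the statement about weights, the proof of Lemma \ref{lem:div} applies to any Hamiltonian, and it allows negative powers of $f$. This gives the assertions that do not involve $w$. By \eqref{eq:Q} and Lemma \ref{lem:K}, it remains to show that each $w$ commutes with $\phi$.

Every listed transformation is a composition of automorphisms of $\cL$ of the following four kinds.
\begin{enumerate}
\item An $\Fp$-linear change of parameters that fixes $h$ and $\delta$.
\item One of the maps $(f,g)\mapsto(g,-f)$ and $(t,e)\mapsto(-t,-e)$.
\item A gauge transformation $(g,e)\mapsto(g+\partial_fS,\,e+\partial_tS)$, where $S=q$ or $S=\ell\log q$, with $q\in\Fp(f,t)^\times$.
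\item A monomial change $(f,\theta,E)\mapsto(\pm t^if^j,\,j\theta,\,E-ij\theta)$, with $i\in\mathbb Z$ and $j=\pm1$.
\end{enumerate}
For instance, shifts of $f$ by functions of $g$ are conjugate under (2) to maps of kind (3). The map $\pi$ for $\PP{II}$ uses $S=\frac13f^3+tf$, and scalar shifts of $E$ come from functions $S$ of $t$ alone.

Maps of kinds (1) and (2) clearly commute with $\phi$. For kind (3), this follows from \eqref{eq:rankone} and the standard identities $\partial^pq=0$ and $\partial^{p-1}(\partial q/q)=-(\partial q/q)^p$. For kind (4), note that $\theta$ and $E$ commute and that
\[
\phi(\theta)=\theta^p-h^{p-1}\theta,\qquad\phi(E)=E^p-h^{p-1}E.
\]
The claim follows because $x\mapsto x^p-h^{p-1}x$ is $\Fp$-linear on commuting elements. \qed

\section{Conclusion}\label{sec:conclusion}

The integral of Joshi and Roffelsen is the classical limit of a combination of two operators, the $p$th power of the Schr\"odinger operator and its central counterpart $\phi(K)$. For $\PP{IV}$ and $\dP$, this combination accounts for all simultaneous rational integrals. Its spectrum is governed by the identity $P_p^*(\cQ_p)=\phi(\cQ_p)$, a non-autonomous form of $P_p(H)=\phi(H)$.

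For the other Painlev\'e equations we have proved existence and invariance only. We have not classified their integrals, computed their spectra, or compared their classical limits with those of \cite{JLR}. The Hamiltonians of $\PP{III}$, $\PP{V}$ and $\PP{VI}$ are also tridiagonal on powers of $f$, so the methods of Sections \ref{sec:all} and \ref{sec:spectrum} may extend to them.

\appendix

\section{Proof of Lemma \ref{lem:K}}\label{app}

For $\PP{II}$, the map $s$ fixes $g$ and $(\theta+\alpha)f$. The identity $f^2g+gf^2=2fgf$ gives $\pi(H)=H+\delta f$, so $\pi(K)=K$.

In the next three cases we show that $tK=\delta E+tH$ is fixed.

For $\PP{III}^{D_7}$, we have $s(\vartheta)=\vartheta+tf^{-1}$ and $\chi f^{-1}+f^{-1}\chi=2g$. Hence $s(tH)=tH+\delta tf^{-1}$. The map $\pi$ exchanges $f$ and $tg$ and sends $\vartheta$ to $\frac12\delta-\vartheta$. Hence $\pi(tH)=tH-\delta\vartheta+\frac14\delta^2$.

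For $\PP{III}^{D_6}$, the map $s$ fixes $\vartheta$, $g$ and $(\theta+\alpha)f$. The map $\rho$ exchanges $tg$ and $-(\theta+\alpha)f$, so $\rho(tH)=tH-\delta\vartheta$. Next, write
\[
tH=(\chi^2-\theta f)+\big((\alpha+\beta)\chi-\alpha f\big)+\tfrac12\alpha\beta+t(g-\tfrac12).
\]
Since $\pi(\chi)=\chi-f$ and $\chi f+f\chi=2\theta f$, each of these four terms is fixed by $\pi$.

For $\PP{V}$, the map $s_1$ fixes each of the four terms of $tH$. The map $\pi$ sends $\chi$ to $g-\chi$ and fixes the parameter-free part $\chi^2-gfg+tfgf-t\chi$. The remaining terms give
\[
\pi(tH)=tH+\delta\big(\chi-g-\tfrac14(t+2\alpha_1+2\alpha_3-\delta)\big).
\]

For $\PP{VI}$, we group the terms according to the power of $f$ by which they shift monomials:
\begin{align*}
t(t-1)H={}&(\theta+\alpha_1+\alpha_2)(\theta+\alpha_2)f+tg(\theta-\alpha_4)\\
&-t\Big(\chi-\frac{\alpha_3+\alpha_4}2\Big)^2-\Big(\chi-\frac{\kappa+\alpha_4}2\Big)^2\\
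&+\tfrac t4(\kappa^2+\alpha_1^2+\alpha_3^2+\alpha_4^2)+\tfrac14(1+t)h^2.
\end{align*}
Each term is fixed by $s_2$, where for the fifth we use $\kappa+\alpha_1+\alpha_3+\alpha_4=-2\alpha_2$. Completing the square with $\check g=g-b/(2a)$ gives instead
\begin{align*}
t(t-1)H={}&\check ga\check g+h^2f-\frac{\alpha_1^2(f-t)}4+\frac{\alpha_3^2(t-1)f}{4(f-1)}\\
&+\frac{\alpha_4^2\,t(f-1)}{4f}-\frac{\kappa^2\,t(t-1)}{4(f-t)}.
\end{align*}
The maps $s_0,s_1,s_3,s_4$ fix $f$ and $\check g$. So $s_1,s_3,s_4$ fix $H$, while $s_0(H)=H-\delta\alpha_0/(f-t)$. This last change cancels the change in $\delta e$. \qed

\end{document}
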